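# Lane formation without gridlock in a floor field cellular automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a floor field cellular automaton for pedestrian counterflow in which lane formation can be proved. The rules are local and mirror symmetric. The update is parallel, and pedestrians enter only empty cells. In a long periodic corridor, at any density $\rho<1$, the crowd separates into two lanes from every initial arrangement, including complete gridlock. The expected total time spent outside the lane state is polynomial in the corridor size, so the lanes are eventually permanent. For two equal groups and even width, the lanes are perfectly pure. Outside an arbitrarily small window around $\rho=1/2$, their flow is exactly $\min(\rho,1-\rho)$, the largest value that exclusion allows. In all other cases at most one row stays mixed. The construction requires rare side steps and a trace whose diffusion length exceeds the corridor length.

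## 1 Introduction

Cellular automata are a standard tool in the physics of traffic, and several single-lane models can be solved exactly [1]. For crowds, which move in two dimensions, most of what is known comes from simulation. The usual test is counterflow: two groups walk through a corridor in opposite directions, and a model should sort them into lanes.

Burstedde, Klauck, Schadschneider and Zittartz [2] proposed that a floor field, a trace that diffuses and decays, suffices for this. Their simulations show lanes at densities such as $0.10$ and $0.17$. They also found that lanes can be metastable and collapse into a complete jam. Such gridlock is a familiar defect of lattice models [3]. It can be bypassed by letting opposing pedestrians exchange cells [4], but this gives up strict exclusion.

The closest later work is that of Nowak and Schadschneider [5], who simulated a $100\times10$ corridor from random initial states. With the standard floor field, every run above density $0.5$ ended in gridlock, and jams became more likely in longer corridors. With a strong anticipation field [6], they detected no jams at almost every density. Cirillo and Muntean [7] observed perfect lanes in a related model, unless it froze, which happened above a density of about $0.3$. These findings are numerical and concern particular corridors and initial states.

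Analytical results mostly concern continuum descriptions. Helbing and Vicsek [8] found a Lyapunov function for the transverse densities. Burger et al. [9] proved the existence of weak solutions and of stationary lane-like profiles for a system of equations with side-stepping. Bacik et al. [10] derived the instability that nucleates lanes. We know of no published proof that an automaton with strict exclusion escapes every gridlock, forms lanes and reaches the maximal flow. We give one here.

Our model rests on three principles.

- Pedestrians give way to the most recent claim on their row, walking backwards if necessary. This plays the part of the "unhappy" mood in [2].
- Side steps lower a potential. The idea goes back to [8] and to congestion games [11].
- The preferred passing side spreads by imitation, as in [12,13], so the rules favour neither side.

The main difficulty is that a profitable side step needs an empty cell in the right place. We show that such cells keep arriving, even in a dense jam.

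## 2 Model

The corridor consists of cells $(x,y)$ with $x\in\mathbb Z_L$ and $y\in\{1,\dots,W\}$. It has walls along both sides, and each cell holds at most one pedestrian. There are $N_\pm$ pedestrians of species $s=\pm1$, who wish to walk in direction $s$ along the $x$-axis. Put $N=N_++N_-$ and $\rho=N/(LW)$.

Row $y$ holds $n_y$ pedestrians and has density $u_y=n_y/L$. A row is *mixed* if it contains both species, and *pure* otherwise. Empty cells are called *holes*.

### 2.1 Basic rules

Every cell carries a density trace $D\in[0,1]$, an arrow $A\in[-1,1]\setminus\{0\}$ and a handedness $H=\pm1$. Crowding is measured by $\psi(u)=\max(u,\theta)$, so densities below a comfort level $\theta$ are not distinguished.

The *side cells* of $(x,y)$ are the cells $(x+i,y+j)$ of the corridor with $i\in\{-1,0,1\}$ and $j=\pm1$. A side cell is *attractive* to a pedestrian of species $s$ at $(x,y)$ if it is empty and

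$$
\psi(D(x,y))-\psi(D(x+i,y+j))-g\,s\,j\,H(x,y)>2m. \tag{1}
$$

Here $g$ and $m$ are positive constants. Where $H=+1$ both species favour their own right-hand side, and where $H=-1$ their left.

One time step consists of the following operations, all based on the state at its beginning.

1. Each pedestrian tosses a coin with success probability $\varepsilon$. On success she targets a uniformly chosen attractive cell, if there is one.
2. Every other pedestrian targets the neighbouring cell in her row indicated by the sign of $A$ on her own cell, if that neighbour is empty.
3. Each targeted cell admits one contender. Those from another row have priority, and remaining ties are broken uniformly.
4. The floor fields are updated.

A move to another row is a *side step*. By the priority rule, whenever a side step is attempted, at least one takes place.

### 2.2 Floor fields

**Density trace.** Let $o_t(x,y)\in\{0,1\}$ be the occupation number. The trace is deposited by all pedestrians, diffuses along the rows and decays:

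$$
D_{t+1}=(1-\delta)KD_t+\delta\,o_t,\qquad (Kf)(x)=\tfrac14f(x-1)+\tfrac12f(x)+\tfrac14f(x+1). \tag{2}
$$

**Arrows.** Each cell takes the value of largest modulus among its own arrow and those of its two neighbours in the row, and multiplies it by $1-\delta$. This is the flooding rule of distributed computing [14], with decay added.

In addition, each pedestrian independently *marks* her cell with probability $\varepsilon$. The new arrow there is then $sU$, with $U$ uniform on $(1-\delta,1]$. A fresh mark therefore dominates all older ones.

**Handedness.** Each cell independently copies the value of each of its nearest neighbours with probability $1/8$, and otherwise keeps its value. This is the voter model [15].

The rules are invariant under reflection of $y$ together with $H\to-H$. They are also invariant under reflection of $x$ together with a change of sign of $s$, $A$ and $H$.

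The initial positions and fields are arbitrary, except that no row may contain two arrows $a$ and $-a$. A faint random pattern satisfies this condition, and the dynamics preserves it almost surely.

### 2.3 Parameter values

Fix $W\ge2$, a tolerance $0<\eta\le1/4$ and a comfort level $0\le\theta\le1-2\eta$. The other parameters are as follows.

| Description | Value |
|---|---|
| margin | $m=\eta/(3W^2)$ |
| side preference | $g=3Wm$ |
| corridor length | any $L\ge(18/m)\ln(36/m)$ |
| decay rate | any $0<\delta\le m/L^2$ |
| memory time (auxiliary) | $\tau=\lceil\delta^{-1}\ln(6/m)\rceil$ |
| probability of side steps and marks | $\varepsilon=m/(54W(\tau+1))$ |

In particular $\varepsilon\le m^2/(54WL^2)$. None of these choices involves $N_+$ or $N_-$.

## 3 Lane formation in a long corridor

The flow in one time step is $J=(LW)^{-1}\sum_i s_i\,\Delta x_i$, where the sum runs over the pedestrians. Each move uses a different pedestrian and a different hole. Hence every parallel automaton with unit speed and strict exclusion satisfies

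$$
J\le J_{\max}=\min(\rho,1-\rho).
$$

We call a time step *ordered* if it has the following four properties.

- **(O1)** Up to reflection of $y$, no $+$ pedestrian is in a higher row than any $-$ pedestrian. Thus there are at most two lanes and at most one mixed row.
- **(O2)** The numbers $\psi_y=\psi(u_y)$ differ from one another by less than $\eta$.
- **(O3)** No row is mixed if $\rho\le\theta(1-1/W)$, or if $N_+=N_-$ and $W$ is even.
- **(O4)** Nobody side-steps. In each pure row exactly $\min(n_y,L-n_y)$ pedestrians step forward, and none steps backward.

**Theorem.** *Let $\rho\le1-2\eta$, with parameters as in Section 2.3. For every initial state, the total number $T_{\rm dis}$ of time steps that are not ordered satisfies*

$$
\mathbb E\,T_{\rm dis}\le10^3\,W^3\eta^{-3}\varepsilon^{-2}.
$$

*If $\theta=\frac12-\eta$ and $\rho\notin(\frac12-\eta,\frac12+2\eta)$, then $\mathbb E\,T_{\rm dis}=O(L/\varepsilon)$.*

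For $\delta=m/L^2$ these bounds are $O(L^4)$ and $O(L^3)$. All implied constants are polynomial in $W$ and $1/\eta$. Since $T_{\rm dis}$ is almost surely finite, every step is ordered from some time on.

**Corollary.** *Let $\theta=\frac12-\eta$, and consider an ordered step.*

*(a) If no row is mixed, then $J=J_{\max}$ for $|\rho-\frac12|\ge\eta$, and $J\ge J_{\max}-2\eta$ otherwise. This applies to equal groups in a corridor of even width at every density up to $1-2\eta$. It also applies to arbitrary groups and widths when $\rho\le(\frac12-\eta)(1-1/W)$.*

*(b) In all cases $J\ge J_{\max}-2\eta-1/W$.*

*Proof.* Without a mixed row, the flow is $J^*=W^{-1}\sum_y\min(u_y,1-u_y)$.

If $\rho\le\frac12-\eta$, then $\min_y\psi_y=\theta$. By (O2) all $u_y<\frac12$, so $J^*=\rho$. If $\rho\ge\frac12+\eta$, then all $u_y>\frac12$, so $J^*=1-\rho$. In between, all $u_y<\rho+\eta$. Hence $\min(u_y,1-u_y)\ge u_y-(2\rho+2\eta-1)$, which gives $J^*\ge1-\rho-2\eta$.

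At most $\min(n_y,L-n_y)\le L/2$ pedestrians move in a mixed row. Such a row therefore lowers the flow below $J^*$ by at most $1/W$. ∎

The rest of this section proves the theorem.

### 3.1 What the fields record

The following facts are proved in Appendix A.

**Lemma 1.**

*(a) The field $H$ becomes uniform after a time with mean at most $2(LW)^2$, and then stays uniform.*

*(b) Suppose $t\ge\tau$ and at most $mL/6$ side steps occurred in the preceding $\tau$ time steps. Then $|D_t(x,y)-u_y(t)|\le m/2$ for all cells.*

*(c) After $L$ steps without a mark in a row, all its arrows have the same sign until the next mark. If from some step on all marks in a row are made by species $s$, then all its arrows have sign $s$ from $L$ steps after the first such mark, for as long as this continues.*

*(d) Suppose all arrows of a row have the same fixed sign and nobody enters or leaves it. After $L$ steps the row cannot contain both two adjacent pedestrians and two adjacent holes. From then on exactly $\min(n_y,L-n_y)$ pedestrians move in each step.*

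We restart the clock when $H$ becomes uniform. By symmetry we may assume $H\equiv+1$. The *gain* of a side step by species $s$ from row $y$ to row $y+j$ is

$$
G=\psi_y-\psi_{y+j}-g\,s\,j.
$$

The function $\psi$ is 1-Lipschitz. Under the hypothesis of Lemma 1(b), the left side of (1) therefore differs from $G$ by at most $m$. For an empty side cell this gives

$$
G>3m\ \Longrightarrow\ \text{attractive}\ \Longrightarrow\ G>m. \tag{3}
$$

### 3.2 Settled configurations

Call a configuration *settled* if $G\le3m$ for every species present in a row and every adjacent row that is not full. Call it *balanced* if $|\psi_y-\psi_{y+1}|\le g+3m$ for all $y$. Both notions depend only on how many pedestrians of each species are in each row.

**Lemma 2.** *A balanced configuration satisfies (O2) and has all $u_y<1-\eta$. A settled configuration is balanced and satisfies (O1)–(O3).*

*Proof.* In a balanced configuration the $\psi_y$ differ by at most $(W-1)(g+3m)=3m(W^2-1)<\eta$. Their minimum is at most $\max(\rho,\theta)\le1-2\eta$. This proves the first statement.

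Suppose adjacent rows have $\psi_y-\psi_{y'}>g+3m$. Then row $y$ is not empty, row $y'$ is not full, and $G>3m$ for either species. So a settled configuration is balanced, and in particular has no full row. Being settled then implies

$$
\text{row } y+1 \text{ contains a } +\ \Longrightarrow\ \psi_y\ge\psi_{y+1}+g-3m, \tag{4}
$$

$$
\text{row } y \text{ contains a } -\ \Longrightarrow\ \psi_{y+1}\ge\psi_y+g-3m. \tag{5}
$$

Since $g>3m$, the two conclusions are incompatible. The conclusion of (4) also gives $u_y>\theta\ge0$. By induction, every row below a row containing a $+$ is a nonempty pure $+$ row of density above $\theta$. The corresponding statement holds above a row containing a $-$. This proves (O1).

Now suppose row $k$ is mixed. All other rows have density above $\theta$, so $\rho>\theta(1-1/W)$.

If $W$ is even, we may assume $k\le W/2$, by exchanging the species and reflecting $y$ if necessary. For $0\le i\le k-1$, balance and (5) give

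$$
\psi_{k-i}\le\psi_k+i(g+3m),\qquad \psi_{k+i+1}\ge\psi_k+(i+1)(g-3m).
$$

Therefore

$$
\psi_{k+i+1}-\psi_{k-i}\ge g-3m(2i+1)\ge3m(W-2k+1)>0,
$$

so $n_{k+i+1}>n_{k-i}$. Summing over $i$ yields $N_->N_+$. This proves (O3). ∎

### 3.3 The number of side steps

**Lemma 3.** *The expected total number of side steps after $H$ becomes uniform is at most $9N/m$.*

*Proof.* Consider the potential

$$
V=\sum_y\sum_{k=1}^{n_y}\psi(k/L)+g\sum_i s_iy_i.
$$

Since $gW\le1$, its values lie in an interval of length $2N$. Moves along a row leave $V$ unchanged, and a side step changes it by at most $2$.

Let $M_t$ be the number of side steps in time step $t$, and put $z=mL/6$. Call step $t$ *calm* if $t\ge\tau$ and $M_{t-\tau}+\dots+M_t\le z$. By (3), every side step in a calm step has $G>m$.

Carry out these side steps one after another. The row densities shift by at most $m/6$ in the process, so each side step lowers $V$ by at least $m-2(m/6)=2m/3$.

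Fix a finite time horizon. Let $M$ be the number of side steps before it, and let $B$ count those made in steps that are not calm. Then $\frac{2m}3(M-B)-2B\le2N$, so

$$
\tfrac{2m}{3}\,M\le2N+3B. \tag{6}
$$

To bound $B$, put $\mu=N\varepsilon(\tau+1)$. The parameter values give $\mu\le z/9$ and $\mu\le N/3$. The first $\tau$ steps contribute at most $\mu$ to $\mathbb EB$.

Suppose a later step $t$ has $M_t>0$ and is not calm. Let $t'$ be the first step in $[t-\tau,t]$ with $M_{t'}>0$. Then $Y_{t'}=M_{t'}+\dots+M_{t'+\tau}$ exceeds $z$ and includes $M_t$. The later steps thus contribute at most

$$
\sum_{t'}\mathbf 1\{M_{t'}>0\}\;Y_{t'}\,\mathbf 1\{Y_{t'}>z\},
$$

where $t'$ runs up to the horizon.

Condition on the past and on $M_{t'}>0$. Among the pedestrians with an attractive cell, reveal the first successful coin in a fixed order. The unrevealed coins remain independent. Hence $Y_{t'}$ is stochastically dominated by $Y=1+\mathrm{Bin}(N(\tau+1),\varepsilon)$. Using $Y\le2^Y$ and $\mathbf 1\{Y>z\}\le2^{Y-z}$, we get

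$$
\mathbb E[Y;\,Y>z]\le2^{-z}\,\mathbb E\,4^Y\le4\cdot2^{-z}e^{3\mu}\le4e^{-z/3}\le m/9.
$$

The last inequality is the lower bound on $L$ in Section 2.3.

It follows that $\mathbb EB\le\mu+(m/9)\,\mathbb EM$. Inserting this in (6) gives $(m/3)\,\mathbb EM\le2N+3\mu\le3N$. Now let the horizon tend to infinity. ∎

### 3.4 Escape from gridlock

**Lemma 4.** *Suppose that at a time $t\ge\tau$ the configuration is not settled, and that no side step occurred in the preceding $\tau$ steps. Then the mean waiting time for the next side step is at most $w=32/(\eta^2\varepsilon^2L)$. Under the additional hypotheses in the second part of the theorem, one may take $w=32/(\eta^2\varepsilon)$.*

*Proof.* Put $T=\lfloor4L/\eta\rfloor$. Consider the next $T$ steps of the *auxiliary process* in which all side-step coins are switched off. The true process agrees with it until the first side step, and (3) holds throughout it.

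An *opportunity* is a step in which some pedestrian has an attractive cell. Suppose the auxiliary process has at least $\eta L/2$ opportunities. The side-step coins are independent of that process, so a side step then occurs with conditional probability at least

$$
1-(1-\varepsilon)^{\lceil\eta L/2\rceil}\ge\varepsilon\eta L/4. \tag{7}
$$

We distinguish three cases.

*Case 1: the configuration is not balanced.* There are adjacent rows with $\psi_y-\psi_{y'}>g+3m$, so $n_y>n_{y'}$. At every time some column has a pedestrian in row $y$ and a hole in row $y'$. Her gain exceeds $3m$ whatever her species. Thus every step is an opportunity.

In the remaining cases the configuration is balanced, so all row densities are below $1-\eta$. Since it is not settled, some pedestrian $P$ in a row $y$ has $G>3m$ towards an adjacent row $y'$.

*Case 2: row $y'$ is empty, or the two rows are pure and hold opposite species.* If row $y'$ is empty, every step is an opportunity.

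Otherwise, balance and $G>3m$ force the step of $P$ to be towards her preferred side. The reverse step is then towards the preferred side of the other species. Interchanging the rows if necessary, we may assume $n_y\ge n_{y'}$, and then $G\ge g>3m$.

Row $y$ is neither empty nor full. Hence more than $n_y$ columns lie within distance one of its pedestrians. These columns cannot all be occupied in row $y'$, so again every step is an opportunity.

*Case 3: both rows are nonempty, and they are not pure rows of opposite species.* We first make the two rows move in the same direction.

Suppose neither row is marked for $L$ steps. By Lemma 1(c), each then has uniform arrows, with a sign determined by the present state. If the two signs differ, some pedestrian $Q$ disagrees with the arrows of her row. Otherwise the rows would be pure and of opposite species.

Let $F$ be the following event for the two rows during the $T$ steps. If the signs agree, there is no mark. If they differ, there is exactly one mark, made by $Q$ in one of the steps $L+1,\dots,2L$. Since $2LT\varepsilon\le1/2$,

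$$
\mathbb P(F)\ge L\varepsilon(1-\varepsilon)^{2LT}\ge L\varepsilon/2.
$$

On $F$, both rows point the same way, say to the right, from time $3L$ on. From time $4L$ on, Lemma 1(d) applies. The pedestrians of row $y$ then have mean speed $\min(1,(1-u_y)/u_y)\ge\eta$. They cannot overtake, so any two of their displacements differ by less than $L$. Therefore $P$ advances by more than $L$ in the next $\lceil2L/\eta\rceil$ steps. Note that $4L+\lceil2L/\eta\rceil+1\le T$.

Label the holes of row $y'$ in cyclic order. Each of them moves left or stays put. The position of $P$ relative to any one hole thus increases by $0$, $1$ or $2$ per step, and by more than $L$ in total. At some time it equals $0$ or $1$ modulo $L$, and the hole is then a side cell of $P$.

There are more than $\eta L$ holes, and at most two have these offsets at any one time. So there are at least $\eta L/2$ opportunities.

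In all three cases, (7) shows that a side step occurs within $T$ steps with probability at least $p=\eta\varepsilon^2L^2/8$. If none occurs, the hypotheses of the lemma hold again. The mean waiting time is therefore at most $T/p\le32/(\eta^2\varepsilon^2L)$.

Finally, assume the additional hypotheses. In Case 3 replace $F$ by the event that neither row is marked, which has probability at least $1/2$. If the rows point the same way, the argument above applies. If they point opposite ways, use Lemma 1(d) from time $2L$ on.

- For $\rho\le\frac12-\eta$, balance gives $u_{y'}<\frac12$. Row $y'$ then has no two adjacent pedestrians, so $P$ always has an empty side cell.
- For $\rho\ge\frac12+2\eta$, both densities exceed $\frac12+\eta$. Every hole of row $y'$ moves at speed one in the same direction as $P$, while row $y$ has mean speed at most $1-2\eta$. In $\lceil2L/\eta\rceil$ steps every hole gains more than $4L-L$ on $P$, and therefore passes her.

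In both cases there are at least $\eta L/2$ opportunities. Thus one may take $p=\eta\varepsilon L/8$, which gives the second value of $w$. ∎

### 3.5 Proof of the theorem

After $H$ becomes uniform, divide time into intervals, each ending with a step in which a side step occurs. The last interval is infinite. Within an interval, the number of each species in each row is constant.

If the configuration is not settled, Lemma 4 bounds the conditional mean length of the interval by $\tau+w+1$.

If it is settled, (O1)–(O3) hold by Lemma 2. Every nonempty row is marked within a mean time of at most $W/\varepsilon$. After $2L$ further steps, parts (c) and (d) of Lemma 1 give (O4) until the final step of the interval.

In either case, the conditional mean number of steps of the interval that are not ordered is at most $w+(W+1)/\varepsilon$. The intervals begin at stopping times. By Lemma 3, their mean number is at most $1+9N/m\le10LW/m$. Adding the time from Lemma 1(a), we obtain

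$$
\mathbb E\,T_{\rm dis}\le2(LW)^2+\frac{10LW}{m}\Big(w+\frac{W+1}{\varepsilon}\Big).
$$

The parameter values give $2(LW)^2\le1/\varepsilon$ and $(W+1)/\varepsilon\le1/(\eta^2\varepsilon^2L)$. With the first value of $w$, the right side is at most $1/\varepsilon+990\,W^3\eta^{-3}\varepsilon^{-2}$. With the second value it is $O(L/\varepsilon)$. ∎

### 3.6 Extensions and limits

**Pure lanes for unequal groups.** Take $\theta=1-2\eta$. By (O3), the lanes are pure for any $N_+$ and $N_-$ whenever $\rho\le(1-2\eta)(1-1/W)$. Every pedestrian then has asymptotic forward speed at least $\eta$. The factor $1-1/W$ cannot be improved, because no arrangement with pure rows exists when $N_-=1$ and $N_+>(W-1)L$.

**A rule that does not involve $L$.** Give the cells a clock, and use $\delta=2^{-k}$, with the corresponding $\varepsilon$, during a $k$-th stage of $8^k$ steps. The theorem allows arbitrary initial states, so it applies to every stage with $2^{-k}\le m/L^2$. Each such stage has $O(4^k)$ steps that are not ordered, on average. Up to time $t$ their mean number is therefore $O(L^6+t^{2/3})$. This one rule is ordered for a fraction of time tending to one in every sufficiently long corridor of width $W$.

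**Backward steps are necessary.** Let the two groups fill adjacent blocks of complete columns, facing each other. Without backward steps nobody can ever move. With them, holes penetrate by at most one column per step. For fixed positive densities of both species, any rule with strict exclusion thus needs a time of order at least $L$ to form lanes.

## 4 Conclusions

Burstedde et al. gave numerical evidence that floor fields suffice for lane formation. For the automaton defined here, we have proved this from every initial arrangement and at every density below one. The lanes are eventually permanent. For equal groups and even width, their flow away from half filling equals the upper bound for all parallel unit-speed automata with strict exclusion.

The theorem concerns our variant, and not the original rules of [2]. Our trace is long-lived, our forward motion has no noise, and the passing side is decided by imitation independently of the walking. The constants are large, and we have run no simulations. We therefore make no claim about sorting times in real corridors. Open boundaries, and the gap between the lower bound of order $L$ and our upper bounds, are left for future work.

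## Appendix A Proof of Lemma 1

**(a)** Let $X$ count the cells with $H=+1$. Each lattice edge is used with equal probability in both directions, so $X$ is a martingale. If $H$ is not uniform, at least two cells flip independently with probabilities in $[1/8,1/2]$. The conditional variance of the increment is then at least $7/32$.

Thus $X(LW-X)$ decreases on average by at least $7/32$ per step until $H$ is uniform. It lies between $0$ and $(LW)^2/4$, so optional stopping bounds the mean time by $\frac87(LW)^2$.

**(b)** Fix a row and omit its index. Iterating (2) gives

$$
D_t-u(t)=(1-\delta)^\tau\big(K^\tau D_{t-\tau}-u(t)\big)+\delta\sum_{k=0}^{\tau-1}(1-\delta)^k\big(K^ko_{t-1-k}-u(t)\big).
$$

The first term has modulus at most $e^{-\delta\tau}\le m/6$. Replacing $u(t)$ by $u(t-1-k)$ in the sum costs at most $m/6$, by the hypothesis on side steps.

The eigenvalues of $K$ are $\cos^2(\pi q/L)$ for $q=0,\dots,L-1$. A function with values in $[0,1]$ has normalized Fourier coefficients of modulus at most $1/2$ for $q\ne0$. The remaining sum is therefore bounded by

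$$
\frac\delta2\sum_{q=1}^{L-1}\sum_{k\ge0}\cos^{2k}\frac{\pi q}{L}=\frac\delta2\sum_{q=1}^{L-1}\frac1{\sin^2(\pi q/L)}=\frac{\delta(L^2-1)}6\le\frac m6.
$$

The three errors add up to $m/2$.

**(c)** In the absence of marks, all values decay by the same factor. The value of largest modulus, whose sign is unique, spreads by one cell per step in both directions. It fills the row within $L$ steps.

Now consider a mark $sU$. After $k$ further steps, every cell within distance $k$ carries a value of modulus at least $(1-\delta)^kU>(1-\delta)^{k+1}$. Values descending from earlier steps have modulus at most $(1-\delta)^{k+1}$. These cells therefore carry values descending from marks made in that step or later, all of which have sign $s$.

**(d)** The row evolves by the traffic rule 184, for which the statement is known [16]. We include the argument. Let the motion be to the right.

If $x$ and $x+1$ are occupied at time $t+1$, then $x+1$ and $x+2$ were occupied at time $t$. If $x$ and $x+1$ are empty at time $t+1$, then $x-1$ and $x$ were empty at time $t$. Traced backwards in time, an occupied pair and an empty pair approach each other by two cells per step. They would overlap within $L$ steps, which is impossible.

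The number of moves equals $n_y$ minus the number of occupied pairs. It also equals $L-n_y$ minus the number of empty pairs. One of these two pair counts vanishes, so the number of moves is $\min(n_y,L-n_y)$. ∎

## References

[1] D. Chowdhury, L. Santen, A. Schadschneider, Phys. Rep. 329 (2000) 199.

[2] C. Burstedde, K. Klauck, A. Schadschneider, J. Zittartz, Physica A 295 (2001) 507.

[3] M. Muramatsu, T. Irie, T. Nagatani, Physica A 267 (1999) 487.

[4] V. J. Blue, J. L. Adler, Transp. Res. B 35 (2001) 293.

[5] S. Nowak, A. Schadschneider, Phys. Rev. E 85 (2012) 066128.

[6] Y. Suma, D. Yanagisawa, K. Nishinari, Physica A 391 (2012) 248.

[7] E. N. M. Cirillo, A. Muntean, Anticipation decides on lane formation in pedestrian counterflow – a simulation study, arXiv:2002.06548.

[8] D. Helbing, T. Vicsek, New J. Phys. 1 (1999) 13.

[9] M. Burger, S. Hittmeir, H. Ranetbauer, M.-T. Wolfram, SIAM J. Math. Anal. 48 (2016) 981.

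[10] K. A. Bacik, B. S. Bacik, T. Rogers, Science 379 (2023) 923.

[11] R. W. Rosenthal, Int. J. Game Theory 2 (1973) 65.

[12] D. Helbing, Behav. Sci. 36 (1991) 298.

[13] D. Yanagisawa, Coordination game in bidirectional flow, arXiv:1704.02438.

[14] N. A. Lynch, *Distributed Algorithms*, Morgan Kaufmann, 1996.

[15] R. A. Holley, T. M. Liggett, Ann. Probab. 3 (1975) 643.

[16] H. Fukś, Phys. Rev. E 55 (1997) R2081.
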